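\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\dn}{\partial_\nu}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nrm}[1]{\|#1\|_{L^\infty(\Omega)}}

\title{A short proof of global existence and boundedness in a
chemotaxis-consumption system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the system
\[
 u_t=\Delta u-\chi\na\cdot(u\na v)+\kappa u-\mu u^2,
 \qquad v_t=\Delta v-uv
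\]
under no-flux conditions in a smooth bounded domain $\Om\subset\R^N$, which
need not be convex. We show that its classical solutions are global and bounded
if $\mu>\frac{16}{9}N^2\nrm{\chi v_0}^2$, which contains the boundedness
theorem of Lankeit and Wang. The proof estimates the maximum of $u$ directly,
by one application of the variation-of-constants formula to each equation.
\end{abstract}

\section{Introduction}

Bacteria that swim towards a nutrient, use it up, reproduce and die of
overcrowding can be modelled by
\begin{equation}\label{sys}
\begin{cases}
 u_t=\Delta u-\chi\na\cdot(u\na v)+\kappa u-\mu u^2, & x\in\Om,\ t>0,\\
 v_t=\Delta v-uv, & x\in\Om,\ t>0,\\
 \dn u=\dn v=0, & x\in\partial\Om,\ t>0,\\
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0, & x\in\Om.
\end{cases}
\end{equation}
Here $u$ is the population density, $v$ is the concentration of the nutrient,
and $\chi>0$, $\kappa\in\R$, $\mu>0$. In contrast to the Keller--Segel model,
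where the signal is produced (see the survey \cite{BBTW}), $v$ is bounded from
the outset. The difficulty lies in controlling its gradient.

For $\kappa=\mu=0$, Tao \cite{Tao} obtained bounded solutions when
$\nrm{\chi v_0}$ is small, and this was carried over to logistic sources in
\cite{WKK}. Lankeit and Wang \cite[Theorem 1.1]{LW} showed that strong damping
can replace smallness: there are $k_1(N)$ and $k_2(N)$ such that solutions are
global and bounded if
\begin{equation}\label{LWcond}
 \mu>k_1(N)\nrm{\chi v_0}^{\frac1N}+k_2(N)\nrm{\chi v_0}^{2N}.
\end{equation}
They first bound $\io u$ and $\io|\na v|^2$, then control
$\io u^p+\io|\na v|^{2p}$ by means of an interpolation inequality involving
$D^2v$, and finally pass from $L^p$ to $L^\infty$.

A second route uses maximal Sobolev regularity. It was taken by Zheng
\cite{Zheng} for a quasilinear variant of \eqref{sys}, and by Hassan, Shen and
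Zhang \cite{HSZ} for $\Om=\R^N$; the latter authors note that their method
adapts to bounded domains. Their condition on $\mu$ is linear in
$\nrm{\chi v_0}$, involves a maximal regularity constant, and is void if
$N\le2$. This route also leads to an $L^p$ bound first, which then has to be
upgraded. For $\kappa=\mu=0$, a recent preprint of Shi, Wang and Yang
\cite{SWY} obtains global classical solutions for large data, with bounds on
finite time intervals, by a considerably longer $\varepsilon$-regularity
argument.

The purpose of this note is to prove the theorem of Lankeit and Wang without
any $L^p$ estimate for the solution.

\medskip
\noindent\textbf{Why can the maximum of $u$ be estimated directly?}
In outline, the reason is the following. As long as $u\le A$, with $A$ large,
the second equation gives $|\na v|\lesssim\nrm{v_0}\sqrt A$. The chemotactic
flux is therefore at most of size $\nrm{\chi v_0}A^{3/2}$. The logistic term
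removes a fixed fraction of a peak of height $A$ within the time
$\tau=1/(\mu A)$. Because of diffusion, during that time the flux can add no
more than a multiple of
\[
 \sqrt\tau\,\nrm{\chi v_0}A^{3/2}=\frac{\nrm{\chi v_0}}{\sqrt\mu}\,A
\]
to the density. Loss and gain are both linear in $A$, and the loss prevails if
$\mu$ is large compared with $\nrm{\chi v_0}^2$. Carrying this out leads to our
result.

\begin{thm}\label{main}
Let $N\ge1$ and let $\Om\subset\R^N$ be a bounded domain with smooth boundary.
Let $\chi>0$ and $\kappa\in\R$, let
\begin{equation}\label{data}
 u_0\in C^0(\Ombar)\quad\text{and}\quad v_0\in C^1(\Ombar)
 \quad\text{be nonnegative,}
\end{equation}
and assume that
\begin{equation}\label{cond}
 \mu>\tfrac{16}{9}N^2\nrm{\chi v_0}^2 .
\end{equation}
Then \eqref{sys} has a unique global classical solution $(u,v)$, and
\begin{equation}\label{bound}
 \sup_{t>0}\Big(\nrm{u(\cdot,t)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big)<\infty.
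\end{equation}
In particular, this holds under condition \eqref{LWcond} with
$k_1(N)=k_2(N)=2N^2$.
\end{thm}

\begin{remark}
The proof in \cite{LW} produces the exponent $\frac2N$ in place of $\frac1N$,
along with explicit values of $k_1$ and $k_2$. Theorem \ref{main} contains that
version too (Remark \ref{explicit}). We make no claim of optimality: for large
$\nrm{\chi v_0}$, the condition in \cite{HSZ} is weaker than \eqref{cond}. The
results of \cite{LW} on stabilization and on weak solutions are not reproved
here.
\end{remark}

\begin{remark}
The ingredients have precedents. Closing an inequality for $\sup u$ by
variation of constants is the customary last step once an $L^p$ bound is known
(see e.g.\ \cite[Lemma 3.2]{BBTW}). Sup-norm arguments built on a
scale-adapted gradient estimate are used for quadratic reaction-diffusion
systems by Kanel' \cite{Kanel} and by Fellner, Morgan and Tang \cite{FMT}; the
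device of inserting an artificial decay rate and choosing it in terms of the
unknown norms appears in \cite{FMT}. What we add is the observation that, with
the rate $A$ for $v$ and the rate $\mu A$ for $u$, such an argument closes for
\eqref{sys} using nothing but $u\ge0$ and $0\le v\le\nrm{v_0}$.
\end{remark}

\noindent\textbf{Plan of the paper.}
Section \ref{sec:kernel} concerns the linear heat equation only. Its estimates
are classical if the constants may depend on $\Om$; we prove them so that the
constant in \eqref{cond} does not. Section \ref{sec:local} recalls local
existence and the variation-of-constants formulas. The nonlinear argument is
given in Section \ref{sec:global}.

\medskip
\noindent\textbf{Notation.}
We fix $\Om$, $\chi>0$, $\kappa\in\R$, $\mu>0$ and data as in \eqref{data}, and
write $M:=\nrm{v_0}$ and $\kappa_+:=\max\{\kappa,0\}$. A classical solution on
$[0,T)$ is a pair of nonnegative functions in
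$C^0(\Ombar\times[0,T))\cap C^{2,1}(\Ombar\times(0,T))$ satisfying \eqref{sys}.

\section{Preliminaries on the Neumann heat kernel}\label{sec:kernel}

Let $G=G(x,y,t)$ be the kernel of the Neumann heat semigroup
$(e^{t\Delta})_{t\ge0}$ in $\Om$. We use the following textbook facts. The
kernel is smooth and positive on $\Ombar\times\Ombar\times(0,\infty)$. It solves
the heat equation with Neumann condition both in $(x,t)$ and in $(y,t)$, and
$\io G\,dy=1$. Moreover, $G\le Ct^{-N/2}e^{-|x-y|^2/(Ct)}$ for $t\le1$ with some
$C=C(\Om)$ (\cite[Theorem 3.2.9]{Davies}); this will be needed only to handle
the initial datum $v_0$.

We start with a form of the Li--Yau inequality \cite{LY}. Treating a nonconvex
boundary by means of a weight is an idea of Chen \cite{Chen} and J.~Wang
\cite{JWang}.

\begin{lem}\label{liyau}
For each $\theta\in(0,1)$ there is $C=C(\theta,\Om)>0$ such that every positive
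$h\in C^\infty(\Ombar\times(0,\infty))$ with $h_t=\Delta h$ in $\Om$ and
$\dn h=0$ on $\partial\Om$ satisfies
\[
 \theta\,\frac{|\na h|^2}{h}\le h_t+\Big(\frac{N}{2\theta t}+C\Big)h
 \qquad\text{in }\Ombar\times(0,\infty).
\]
\end{lem}

\begin{proof}
All constants below depend only on $\theta$ and $\Om$. Let $f:=\ln h$, so that
$f_t=\Delta f+|\na f|^2$. Fix $\rho\in C^\infty(\Ombar)$ with $\rho=0$ and
$\na\rho=\nu$ on $\partial\Om$. Differentiating the boundary condition
$\na f\cdot\na\rho=0$ along the tangent vector $\na f$, we find
\[
 \dn|\na f|^2=-2\na f\cdot D^2\rho\,\na f\le c_1|\na f|^2
 \qquad\text{on }\partial\Om
\]
with some $c_1>0$. Put $\delta:=\frac{1-\theta}4$ and
$\phi:=1-2\delta-\delta\sin(c_1\rho/\delta)$. Then
$\theta+\delta\le\phi\le1-\delta$ in $\Ombar$ and $\dn\phi=-c_1$ on
$\partial\Om$. Hence
\[
 F:=\phi|\na f|^2-f_t
\]
satisfies $\dn F\le0$ on $\partial\Om$.

For $\cL:=\partial_t-\Delta-2\na f\cdot\na$ we have $\cL f_t=0$ and
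$\cL|\na f|^2=-2|D^2f|^2$. By Young's inequality, therefore,
\begin{align*}
 \cL F&=-2\phi|D^2f|^2-4\na\phi\cdot D^2f\,\na f
        -(\Delta\phi+2\na\phi\cdot\na f)|\na f|^2\\
      &\le-2\theta|D^2f|^2+c_2\big(|\na f|^2+|\na f|^3\big).
\end{align*}
Where $F\ge0$, the identity $-\Delta f=F+(1-\phi)|\na f|^2$ gives
$N|D^2f|^2\ge(\Delta f)^2\ge F^2+\delta^2|\na f|^4$. The quartic term absorbs
the lower powers of $|\na f|$ up to a constant, so that for some $C>0$
\[
 \cL F\le-\frac{2\theta}{N}\big(F^2-C^2\big)\qquad\text{wherever }F\ge0 .
\]
For $t>\tau>0$, the function $\overline F(t):=\frac{N}{2\theta(t-\tau)}+C$
satisfies the reverse inequality, and it tends to $\infty$ as $t\searrow\tau$.
The comparison principle yields $F\le\overline F$ for $t>\tau$. It remains to
let $\tau\searrow0$, use $\phi\ge\theta$ and multiply by $h$.
\end{proof}

One integration turns this into the two estimates that we need. From now on we
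write $G_\lambda(x,y,t):=e^{-\lambda t}G(x,y,t)$.

\begin{lem}\label{kernel}
a) There is $\lambda_0=\lambda_0(\Om)>0$ such that, with $\na$ standing for
either $\na_x$ or $\na_y$,
\begin{equation}\label{key}
 \int_0^\infty\!\!\io|\na G_\lambda(x,y,t)|\,dy\,dt\le\sqrt{\frac{2N}{\lambda}}
 \qquad\text{for all }x\in\Ombar\text{ and }\lambda\ge\lambda_0 .
\end{equation}
b) The number $K:=\sup_{t>0}\nrm{\na e^{t\Delta}v_0}$ is finite.
\end{lem}

\begin{proof}
a) Apply Lemma \ref{liyau} with $\theta^2=\frac45$ to $G$, regarded as a
function of $(x,t)$ or of $(y,t)$, and in both cases integrate with respect to
$y$. Since $\io G\,dy=1$ and hence $\io G_t\,dy=0$, we obtain $c_1>0$ such that
\begin{equation}\label{fisher}
 \Big(\io|\na G|\,dy\Big)^2\le\io\frac{|\na G|^2}{G}\,dy\le\frac{5N}{8t}+c_1
 \qquad\text{for all }x\in\Ombar,\ t>0,
\end{equation}
the first step being the Cauchy--Schwarz inequality. As
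$\int_0^\infty e^{-\lambda t}t^{-1/2}dt=\sqrt{\pi/\lambda}$, the left side of
\eqref{key} is at most $\sqrt{5\pi N/(8\lambda)}+\sqrt{c_1}/\lambda$. Because
$5\pi<16$, this proves \eqref{key} for large $\lambda$.

b) The Gaussian bound and the boundedness of $\Om$ give
$\io G\,|x-y|^2dy\le c_2\min\{t,1\}$. Let $L$ be a Lipschitz constant of $v_0$.
From $\io\na_xG\,dy=0$, the Cauchy--Schwarz inequality and \eqref{fisher} we get
\[
 |\na e^{t\Delta}v_0(x)|^2
 =\Big|\io\na_xG\,\big(v_0(y)-v_0(x)\big)\,dy\Big|^2
 \le\Big(\frac{5N}{8t}+c_1\Big)L^2c_2\min\{t,1\},
\]
and the right side is bounded for $t>0$.
\end{proof}

\section{Local existence and representation of solutions}\label{sec:local}

Local solvability is standard. The following is \cite[Lemma 3.1]{BBTW},
specialized to \eqref{sys}.

\begin{lem}\label{local}
Let $q\in(N,\infty)$. There are $\Tmax\in(0,\infty]$ and a classical solution
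$(u,v)$ on $[0,\Tmax)$ with $v\in L^\infty_{loc}([0,\Tmax);W^{1,q}(\Om))$,
unique in this class, such that
\begin{equation}\label{ext}
 \Tmax=\infty\qquad\text{or}\qquad
 \limsup_{t\nearrow\Tmax}
 \big(\nrm{u(\cdot,t)}+\|v(\cdot,t)\|_{W^{1,q}(\Om)}\big)=\infty .
\end{equation}
\end{lem}

We write the variation-of-constants formulas with a free decay rate $\lambda$.
In the double integrals below, kernels are evaluated at $(x,y,t-s)$, and $u$
and $v$ at $(y,s)$.

\begin{lem}\label{duhamel}
Every classical solution on $[0,T)$ satisfies $0\le v\le M$, and for all
$\lambda>0$, $x\in\Om$ and $t\in(0,T)$,
\begin{equation}\label{repv}
 v(x,t)=e^{-\lambda t}e^{t\Delta}v_0(x)
 +\int_0^t\!\!\io G_\lambda\,(\lambda-u)v\,dy\,ds .
\end{equation}
If $\na v$ is bounded in $\Om\times(0,t)$, then also
\begin{equation}\label{repu}
\begin{split}
 u(x,t)=e^{-\lambda t}e^{t\Delta}u_0(x)
 &+\int_0^t\!\!\io G_\lambda\,\big((\lambda+\kappa)u-\mu u^2\big)\,dy\,ds\\
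 &+\chi\int_0^t\!\!\io\na_yG_\lambda\cdot u\na v\,dy\,ds .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Since $v_t\le\Delta v$, the maximum principle gives $v\le M$. For
$w\in\{u,v\}$ and $0<s<t$, Green's formula shows that
\[
 \frac{d}{ds}\io G_\lambda(x,y,t-s)\,w(y,s)\,dy
 =\io G_\lambda\,(w_s-\Delta w+\lambda w)\,dy .
\]
We insert the equations, integrate the taxis term by parts using $\dn v=0$, and
integrate over $s\in(0,t)$. The last integral in \eqref{repu} converges
absolutely by \eqref{fisher}.
\end{proof}

\section{Global existence and boundedness}\label{sec:global}

We now tie $\lambda$ to an upper bound $A$ for $u$. In the formula for $v$ we
choose $\lambda=A$.

\begin{lem}\label{gradv}
Let $(u,v)$ be a classical solution on $[0,T)$, let $T'\in(0,T)$, and suppose
that $A\ge\lambda_0$ and $u\le A$ in $\Om\times(0,T']$. Then
\[
 |\na v|\le K+M\sqrt{\frac{NA}{2}}\qquad\text{in }\Om\times(0,T'] .
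\]
\end{lem}

\begin{proof}
We take $\lambda=A$ in \eqref{repv} and differentiate under the integral, as
\eqref{fisher} permits. Since $\io\na_xG_A\,dy=0$, a constant may be subtracted
from the source:
\[
 \na v(x,t)=e^{-At}\na e^{t\Delta}v_0(x)
 +\int_0^t\!\!\io\na_xG_A\,\Big((A-u)v-\frac{AM}2\Big)\,dy\,ds .
\]
Because $0\le(A-u)v\le AM$, the bracket has modulus at most $\frac{AM}2$. Lemma
\ref{kernel} thus gives $|\na v|\le K+\frac{AM}{2}\sqrt{2N/A}$.
\end{proof}

In the formula for $u$ we choose $\lambda=\mu A$.

\begin{lem}\label{supu}
If, in addition to the assumptions of Lemma \ref{gradv}, $\mu A\ge\lambda_0$,
then
\[
 u\le\nrm{u_0}+\frac{\kappa_+}{\mu}+\chi K\sqrt{\frac{2NA}{\mu}}
 +\Big(\frac14+\frac{N\chi M}{\sqrt\mu}\Big)A
 \qquad\text{in }\Om\times(0,T'] .
\]
\end{lem}

\begin{proof}
By Lemma \ref{gradv}, formula \eqref{repu} is available. Its first term is at
most $\nrm{u_0}$. For $\lambda=\mu A$ we have
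\[
 (\lambda+\kappa)u-\mu u^2=\mu u(A-u)+\kappa u\le\frac{\mu A^2}{4}+\kappa_+A .
\]
As $G_\lambda>0$ and $\int_0^t\io G_\lambda\,dy\,ds\le\frac1{\mu A}$, the second
term is at most $\frac A4+\frac{\kappa_+}{\mu}$. By \eqref{key} and Lemma
\ref{gradv}, the third term is at most
\[
 \chi\sqrt{\frac{2N}{\mu A}}\cdot A\cdot\Big(K+M\sqrt{\frac{NA}2}\Big)
 =\chi K\sqrt{\frac{2NA}{\mu}}+\frac{N\chi M}{\sqrt\mu}\,A .\qedhere
\]
\end{proof}

Condition \eqref{cond} says precisely that the coefficient of $A$ in this lemma
is less than $1$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{cond}, $\eta:=\frac34-\frac{N\chi M}{\sqrt\mu}$ is positive. Let
$(u,v)$ be the solution from Lemma \ref{local}, let $T'\in(0,\Tmax)$, and put
$A:=\max_{\Ombar\times[0,T']}u$. Either $A<\lambda_0\max\{1,\frac1\mu\}$, or
Lemma \ref{supu} applies and, upon taking the supremum, shows that
\[
 \eta A\le\nrm{u_0}+\frac{\kappa_+}{\mu}+\chi K\sqrt{\frac{2N}{\mu}}\,\sqrt A .
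\]
In both cases $A\le A_*$ for some $A_*\ge\lambda_0$ independent of $T'$. Thus
$u\le A_*$ in $\Om\times(0,\Tmax)$, and Lemma \ref{gradv} gives
$|\na v|\le K+M\sqrt{NA_*/2}$ there. Since also $0\le v\le M$, \eqref{ext}
implies $\Tmax=\infty$, and \eqref{bound} holds.

By Lemma \ref{gradv}, for any classical solution $\na v$ is bounded on compact
time intervals. Every classical solution therefore lies in the uniqueness class
of Lemma \ref{local}.

Finally, $s^2\le s^{1/N}$ for $s\in[0,1]$ and $s^2\le s^{2N}$ for $s\ge1$. Hence
\eqref{LWcond} with $k_1(N)=k_2(N)=2N^2$ implies \eqref{cond}.
\end{proof}

\begin{remark}\label{explicit}
With $s=\nrm{\chi v_0}$, the explicit condition in \cite[Lemma 4.5]{LW} is
$\mu>k_1s^{2/N}+k_2s^{2N}$, where
\[
 k_1=\tfrac{N(N-1)}{N+1}\Big(\tfrac{4(N-1)(4N^2+N)}{N+1}\Big)^{\frac1N},\qquad
 k_2=\tfrac{4(2N-1)}{N+1}
 \Big(\tfrac{8(N-1)(2N-1)(4N^2+N)}{N+1}\Big)^{\frac{N-1}2}.
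\]
It implies $\mu>2N^2s^2$, and hence \eqref{cond}. For $N=1$ this is clear, as
$k_2=2$ (with $0^0=1$). For $N=2$ we have $k_1^2=\frac{32}3$ and $k_2=48$, while
for $N\ge3$ we have $k_1^N\ge8N^2(N/2)^N$ and
$k_2\ge4(16N^3)^{(N-1)/2}\ge(4N)^N$. Thus $k_1^Nk_2\ge(2N^2)^{N+1}$ for all
$N\ge2$, and
\[
 k_1s^{\frac2N}+k_2s^{2N}
 \ge\big(k_1s^{\frac2N}\big)^{\frac N{N+1}}\big(k_2s^{2N}\big)^{\frac1{N+1}}
 \ge2N^2s^2 .
\]
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BBTW}
N.~Bellomo, A.~Bellouquid, Y.~Tao, and M.~Winkler.
\newblock Toward a mathematical theory of Keller--Segel models of pattern
formation in biological tissues.
\newblock {\em Math. Models Methods Appl. Sci.}, 25(9):1663--1763, 2015.

\bibitem{Chen}
R.~Chen.
\newblock Neumann eigenvalue estimate on a compact Riemannian manifold.
\newblock {\em Proc. Amer. Math. Soc.}, 108(4):961--970, 1990.

\bibitem{Davies}
E.~B. Davies.
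\newblock {\em Heat kernels and spectral theory}.
\newblock Cambridge University Press, 1989.

\bibitem{FMT}
K.~Fellner, J.~Morgan, and B.~Q. Tang.
\newblock Global classical solutions to quadratic systems with mass control in
arbitrary dimensions.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire},
37(2):281--307, 2020.

\bibitem{HSZ}
Z.~Hassan, W.~Shen, and Y.~P. Zhang.
\newblock Global existence of classical solutions of chemotaxis systems with
logistic source and consumption or linear signal production on $\R^n$.
\newblock arXiv:2310.16001, 2023.

\bibitem{Kanel}
Ya.~I. Kanel'.
\newblock Solvability in the large of a system of reaction-diffusion equations
with the balance condition.
\newblock {\em Differential Equations}, 26:331--339, 1990.

\bibitem{LW}
J.~Lankeit and Y.~Wang.
\newblock Global existence, boundedness and stabilization in a high-dimensional
chemotaxis system with consumption.
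\newblock arXiv:1608.07991, 2016.

\bibitem{LY}
P.~Li and S.-T. Yau.
\newblock On the parabolic kernel of the Schr\"odinger operator.
\newblock {\em Acta Math.}, 156:153--201, 1986.

\bibitem{SWY}
F.~Shi, W.~Wang, and G.~Yang.
\newblock Global classical solutions for chemotaxis with signal consumption in
bounded domains of arbitrary dimension.
\newblock arXiv:2612.03707, 2026.

\bibitem{Tao}
Y.~Tao.
\newblock Boundedness in a chemotaxis model with oxygen consumption by bacteria.
\newblock {\em J. Math. Anal. Appl.}, 381(2):521--529, 2011.

\bibitem{JWang}
J.~Wang.
\newblock Global heat kernel estimates.
\newblock {\em Pacific J. Math.}, 178(2):377--398, 1997.

\bibitem{WKK}
L.~Wang, S.~U.-D. Khan, and S.~U.-D. Khan.
\newblock Boundedness in a chemotaxis system with consumption of
chemoattractant and logistic source.
\newblock {\em Electron. J. Differential Equations}, 2013(209):1--9, 2013.

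\bibitem{Zheng}
J.~Zheng.
\newblock Global solvability and boundedness in the $N$-dimensional quasilinear
chemotaxis model with logistic source and consumption of chemoattractant.
\newblock arXiv:1801.01774, 2018.

\end{thebibliography}
}
\end{document}
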